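\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Lines on surfaces in arbitrary characteristic]{A quadratic bound for the number of lines on a surface in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth surface of degree $d\geq 3$ in $\PP^3$ with irreducible second fundamental form contains fewer than $21d^2$ lines, whatever the characteristic $p$ of the ground field. For $p\neq 2,3$ it satisfies Clebsch's bound $d(11d-24)$, even if its flecnodal form vanishes identically. We classify the surfaces for which this vanishing occurs and show that they contain fewer than $(7+14/p)d^2$ lines. The proofs rest on the Hodge index theorem for the surface of asymptotic directions.
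\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper establishes a bound for the number of lines on a smooth surface which does not depend on how the degree compares with the characteristic.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$ and let $X\subset\PP^3_k$ be a smooth surface of degree $d\geq 3$ with irreducible second fundamental form. Then the number $N(X)$ of lines on $X$ satisfies
\[
 N(X)\leq \frac{3d\,(7d^2-24d+24)}{d+2}<21\,d^2 .
\]
If $p\neq 2,3$, then moreover $N(X)\leq d(11d-24)$.
\end{theorem}

The hypothesis means that the asymptotic directions of $X$ form a reduced and irreducible surface. For $p\neq 2$ it says that $X$ has finitely many planar points and that the discriminant of its second fundamental form is not a square (Lemma~\ref{lemma:criterion}).

Over the complex numbers, the bound $d(11d-24)$ goes back to Salmon and Clebsch \cite{clebsch}. It is the degree of the flecnodal curve, the locus of points at which some line has four-point contact with $X$. Segre \cite{segre} and Bauer and Rams \cite{bauer-rams} improved the terms of lower order, and the result of Bauer and Rams is also valid for $p>d$. These arguments require that not every point of $X$ be a flecnode. This is guaranteed by the theorem of Monge, Salmon and Cayley in characteristic zero, and by work of Voloch \cite{voloch} when $p$ does not divide $d(d-1)(d-2)$; we refer to Koll\'ar \cite{kollar} for a discussion.

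In the remaining characteristics the flecnodal curve may fail to exist, and the count can be very different. Page, Ryan and Smith \cite{prs} proved that every smooth surface of degree $d\geq3$ has at most $d^2(d^2-3d+3)$ lines, a number attained by the Hermitian surfaces. On a Hermitian surface, however, the second fundamental form is already zero. This leaves open whether the failure of Monge's theorem is by itself enough to produce more than quadratically many lines, or whether some degeneration must occur at second order. Theorem~\ref{thm:main} shows that the latter is the case. To our knowledge, no quadratic bound was previously available for the surfaces described in our second result.

\begin{theorem}\label{thm:frobenius}
Let $X$ be as in Theorem~\ref{thm:main} and let $p\geq 5$. The flecnodal form of $X$ vanishes identically if and only if $X$ has an equation
\begin{equation}\label{eq:frobenius}
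 \sum_{i,j=0}^3 a_{ij}(x)^q\,x_ix_j=0,
\end{equation}
where $q>1$ is a power of $p$ and the $a_{ij}=a_{ji}$ are forms of degree $(d-2)/q$. For any such equation,
\[
 N(X)\leq\Bigl(1+\frac2q\Bigr)\frac{d\,(7d^2-24d+24)}{d+2}<\Bigl(7+\frac{14}{q}\Bigr)d^2 .
\]
\end{theorem}

Thus the surfaces on which the classical argument breaks down obey a bound stronger than Clebsch's. For $d=q+2$ it is even smaller than $d(7d-12)$, the number of lines on the best known complex surfaces of degrees $4$, $6$, $8$ and $12$ (see Boissi\`ere--Sarti \cite{boissiere-sarti}).

The surface of asymptotic directions is a classical object; see McCrory--Shifrin \cite{mccrory-shifrin} and, for its role in counting lines, Eisenbud--Harris \cite[Chapter~11]{3264} and Falla Luza--Pereira \cite{falla-pereira}. We use it in a different way, without looking for a curve that contains all the lines. The lines of $X$ lift to pairwise disjoint curves on this surface, and the map to the Grassmannian contracts them. The Hodge index theorem then bounds their number in terms of their self-intersection, which is typically $-3(d-2)$. For the surfaces \eqref{eq:frobenius} we show that, after normalization, it is at least $-(1+2/q)(d-2)$. This accounts for the constants $21$ and $7$.

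The order $d^2$ is the correct one in both theorems (Example~\ref{ex:fermat}), and the first bound of Theorem~\ref{thm:main} equals $27$ for $d=3$. We do not claim that the constants are optimal in general, and for $p=0$ or $p>d$ we do not improve on \cite{bauer-rams}. The hypothesis cannot be dropped, nor can it be replaced by the separability of the Gauss map (Examples~\ref{ex:hermitian} and~\ref{ex:cubic}). We have not determined whether the finiteness of the set of planar points would be enough on its own.

Section~\ref{sec:setup} introduces the surface of asymptotic directions and computes its invariants. Section~\ref{sec:index} derives the bound valid in every characteristic. Section~\ref{sec:flecnodal} classifies the surfaces with vanishing flecnodal form, and Section~\ref{sec:frobenius} counts their lines. The two theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} is devoted to examples.

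\section{Setup}\label{sec:setup}

Throughout, $k$ is algebraically closed of characteristic $p\geq0$, and $X\subset\PP^3$ is a smooth surface of degree $d\geq 3$ with equation $F=0$. We expand
\[
 F(x+tv)=F(x)+F_1(x;v)\,t+F_2(x;v)\,t^2+F_3(x;v)\,t^3+\cdots,
\]
so that $F_j$ has degree $d-j$ in $x$ and degree $j$ in $v$.

Let $\pi:M\to X$ be the $\PP^1$-bundle of tangent directions. Its points are the pairs $(x,l)$, where $x\in X$ and $l$ is a line through $x$ in the tangent plane at $x$. We denote by $h$ the hyperplane class and by $\sigma$ the pullback to $M$ of the Pl\"ucker class of the Grassmannian. Further pullbacks of these classes are denoted by the same letters. The tautological subbundle of $\pi^*T_X$ has class $2h-\sigma$, so $\sigma$ is the class of the tautological quotient of $\pi^*\Omega_X(2)$.

The fiber of $T_X(-1)$ at $x$ is $\{v: F_1(x;v)=0\}/kx$. On it, $F_2$ induces a quadratic form with values in $\OO(d-2)$. This is the \emph{second fundamental form}
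\[
 \II\in H^0\bigl(X,\operatorname{Sym}^2\Omega_X\otimes\OO(d)\bigr).
\]
A point at which $\II$ vanishes is called \emph{planar}. We may regard $\II$ as a section of $\OO_M(2\sigma+(d-4)h)$, and we denote its zero scheme by $Y\subset M$.

\begin{definition}
We say that $X$ has \emph{irreducible second fundamental form} if $Y$ is a reduced and irreducible surface.
\end{definition}

\begin{lemma}\label{lemma:criterion}
Let $p\neq 2$. The second fundamental form is irreducible if and only if $X$ has finitely many planar points and the discriminant of $\II$, computed in any local frame, is not a square in $k(X)$.
\end{lemma}
\proof Either condition implies $\II\neq0$, so $Y$ is a divisor on a smooth threefold and has no embedded components. The components of $Y$ which do not dominate $X$ are the preimages of the curves of planar points. The rest of $Y$ is a prime divisor exactly when the binary form $\II$ is irreducible over $k(X)$.
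\endproof

\begin{lemma}\label{lemma:numbers}
If $\II\neq 0$, then
\[
 h^2\cdot Y=2d,\qquad h\sigma\cdot Y=d(3d-4),\qquad \sigma^2\cdot Y=d(d^2-4).
\]
In particular, $\sigma^2\cdot Y>0$ and
\begin{equation}\label{eq:delta}
 \Delta:=\frac{(h\sigma\cdot Y)^2}{\sigma^2\cdot Y}-h^2\cdot Y=\frac{d\,(7d^2-24d+24)}{d^2-4}.
\end{equation}
\end{lemma}
\proof By the conormal sequence, the total Chern class of $\Omega_X(2)$ is
\[
 \frac{1+2h+2h^2}{1-(d-2)h}=1+dh+(d^2-2d+2)h^2 .
\]
Hence on $M$ we have $h^3=0$, $h^2\sigma=d$, $h\sigma^2=d^2$ and
\[
 \sigma^3=c_1^2-c_2=2d(d-1).
\]
It remains to intersect with $Y\sim2\sigma+(d-4)h$.
\endproof

Given a line $l\subset X$, we put $\hat l=\{(x,l): x\in l\}\subset M$.

\begin{lemma}\label{lemma:lifts}
The curves $\hat l$ are smooth, rational, pairwise disjoint and contained in $Y$. They satisfy
\[
 h\cdot\hat l=1,\qquad \sigma\cdot\hat l=0,\qquad \deg N_{\hat l/M}=2-2d.
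\]
\end{lemma}
\proof The curve $\hat l$ maps isomorphically onto $l$, and its image in the Grassmannian is the single point $l$. All the $F_j$ vanish on it. This proves everything except the last formula, which follows by adjunction from $K_M=-2\sigma+(2d-4)h$.
\endproof

We shall use Mumford's intersection theory of Weil divisors on a normal projective surface $S$, defined by numerical pullback to a resolution (see \cite[II(b)]{mumford} and \cite[Examples 7.1.16 and 8.3.11]{fulton}). It takes rational values, extends the usual product with Cartier divisors, and satisfies the Hodge index theorem. If $C$ and $C'$ are effective and have no common component, then $C\cdot C'$ is a sum of nonnegative local terms $(C\cdot C')_s$ over the points $s\in C\cap C'$. These terms are additive and depend only on the germs at $s$. If $C$ is a smooth curve and $C'=\divisor(g)$ near $s$, then $(C\cdot C')_s=\ord_s(g|_C)$.

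\section{An index inequality}\label{sec:index}

Both of our estimates come from the following form of the Hodge index theorem.

\begin{lemma}\label{lemma:hodge}
Let $h,\sigma,C_1,\ldots,C_n$ be divisor classes on a normal projective surface. Suppose that $\sigma^2>0$, that $\sigma\cdot C_i=0$ and $C_i^2<0$ for all $i$, and that $C_i\cdot C_j=0$ for $i\neq j$. Then
\[
 \sum_{i=1}^n\frac{(h\cdot C_i)^2}{-C_i^2}\leq\frac{(h\cdot\sigma)^2}{\sigma^2}-h^2 .
\]
\end{lemma}
\proof The class
\[
 P=h+\sum_i\frac{h\cdot C_i}{-C_i^2}\,C_i
\]
has $P\cdot\sigma=h\cdot\sigma$, and $P^2-h^2$ is the sum in the statement. The index theorem gives $P^2\,\sigma^2\leq(P\cdot\sigma)^2$.
\endproof

The surface $Y$ may be singular along some of the curves $\hat l$, and for $p=2$ it may be inseparable over $X$. We deal with all cases at once by computing in the ambient threefold.

\begin{proposition}\label{prop:general}
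If $X$ has irreducible second fundamental form, then $N(X)\leq 3(d-2)\Delta$.
\end{proposition}
\proof Let $l_1,\ldots,l_n$ be distinct lines on $X$. Blow up $M$ along the disjoint curves $\hat l_i$, and let $E_i$ be the exceptional divisors. If $m_i\geq1$ is the multiplicity of $Y$ along $\hat l_i$, then the strict transform of $Y$ is an integral surface of class
\[
 Y'=2\sigma+(d-4)h-\sum_i m_iE_i .
\]
For divisor classes $\alpha,\beta$ coming from $M$, Lemma~\ref{lemma:lifts} and the usual formulas for a blowup give
\[
 \alpha\beta E_i=0,\qquad \alpha E_i^2=-\alpha\cdot\hat l_i,\qquad E_i^3=2d-2 .
\]
Let $S$ be the normalization of $Y'$ and let $C_i$ be the pullback of $E_i$ to $S$. On $S$ the numbers $h^2$, $h\cdot\sigma$ and $\sigma^2$ are those of Lemma~\ref{lemma:numbers}. The classes $C_i$ are pairwise orthogonal, and
\[
 h\cdot C_i=m_i,\qquad \sigma\cdot C_i=0,\qquad -C_i^2=d-4+2m_i(d-1)>0 .
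\]
For $m\geq1$ and $d\geq 3$ we have
\[
 3(d-2)m^2-\bigl(d-4+2m(d-1)\bigr)=(m-1)\bigl(3(d-2)m+d-4\bigr)\geq0 .
\]
Each term of the sum in Lemma~\ref{lemma:hodge} is therefore at least $1/(3(d-2))$, and so $n\leq3(d-2)\Delta$.
\endproof

\section{Surfaces with vanishing flecnodal form}\label{sec:flecnodal}

In this section $X$ has irreducible second fundamental form. Modulo $F$, $F_1$ and $F_2$, the polynomial $F_3(x;v)$ does not change when a multiple of $x$ is added to $v$. Hence it defines a section of $\OO_Y(3\sigma+(d-6)h)$, which we call the \emph{flecnodal form}. We first recall the argument of Salmon and Clebsch.

\begin{lemma}\label{lemma:clebsch}
If the flecnodal form is not zero, then $N(X)\leq d(11d-24)$.
\end{lemma}
\proof As $Y$ is integral, the flecnodal form cuts out an effective Cartier divisor. This divisor contains every $\hat l$, and by Lemma~\ref{lemma:numbers} its degree with respect to $h$ is $3d(3d-4)+2d(d-6)=d(11d-24)$.
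\endproof

\begin{definition}
Let $p$ be odd and let $q>1$ be a power of $p$. A surface with an equation of the form \eqref{eq:frobenius} is called a \emph{Frobenius quadric of level $q$}.
\end{definition}

Since $k$ is perfect, this notion does not depend on the linear coordinates. The next proposition is a second-order analogue of the description of smooth nonreflexive plane curves by equations $\sum a_i^px_i=0$, due to Pardini \cite{pardini}.

\begin{proposition}\label{prop:classification}
Let $p\neq2,3$. The flecnodal form of $X$ is zero if and only if $p>0$ and $X$ is a Frobenius quadric.
\end{proposition}
\proof If $F$ is as in \eqref{eq:frobenius}, then
\begin{equation}\label{eq:osculation}
 F(x+tv)\equiv\sum_{i,j}a_{ij}(x)^q(x_i+tv_i)(x_j+tv_j)\pmod{t^q}.
\end{equation}
Since $q\geq5$, it follows that $F_3=0$.

For the converse, consider the affine scheme
\[
 W=\{(x,v): F=F_1=F_2=0\}\subset\mathbb A^4\times\mathbb A^4 .
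\]
Let $W^\circ$ be the open subscheme where $x$ and $v$ are linearly independent. It is a Zariski locally trivial bundle over $Y$, whose fiber is the three-dimensional group of substitutions $(x,v)\mapsto(\lambda x,\mu v+\nu x)$ with $\lambda\mu\neq0$. Thus $W^\circ$ is integral of dimension $5$.

The complement of $W^\circ$ is the union of the sets $\{x=0\}$ and $\{F(x)=0,\ v\in kx\}$, both of dimension $4$. Every component of $W$ has dimension at least $5$, so $W^\circ$ is dense. Consequently $W$ is an irreducible, generically reduced complete intersection. Being Cohen--Macaulay, it is reduced. In other words, the ideal $(F,F_1,F_2)$ is prime.

Suppose that the flecnodal form is zero. Then $F_3$ vanishes on $W^\circ$, and so it belongs to $(F,F_1,F_2)$. The three generators have degree at least $d-2$ in $x$, while $F_3$ has degree $d-3$ in $x$. Hence $F_3$ is the zero polynomial, and all third partial derivatives of $F$ vanish.

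The second partial derivatives are forms of degree $d-2>0$. They are not all zero, because $p\neq2$ and $\II\neq0$. It follows that $p>0$, that $p$ divides $d-2$, and that
\[
 \frac{\partial^2F}{\partial x_i\partial x_j}=2a_{ij}^p
\]
for suitable forms $a_{ij}$. Since $d(d-1)=2$ in $k$, Euler's formula, applied twice, yields $F=\sum a_{ij}^px_ix_j$.
\endproof

\section{Lines on Frobenius quadrics}\label{sec:frobenius}

In this section $p$ is odd and $X$ is a smooth Frobenius quadric of level $q$. We write
\[
 B(u,v)=\sum_{i,j}a_{ij}^q\,u_iv_j,\qquad Q(v)=B(v,v).
\]
Fix a point $z\in X$ and an affine chart around it, and let $\OO$ be the local ring of $X$ at $z$. We regard $B$ as a bilinear form on $\OO^4$ and the coordinate vector $x$ as an element of $\OO^4$. Congruence \eqref{eq:osculation}, which holds for every level $q\geq3$, gives
\[
 Q(x)=0,\qquad F_1(x;v)=2B(x,v),\qquad F_2(x;v)=Q(v).
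\]
Thus $\II$ is the form induced by $Q$ on $x^\perp/\OO x$.

Since $X$ is smooth, there is $f_0\in\OO^4$ with $B(x,f_0)=1$. The vector $f=f_0-\frac12Q(f_0)x$ satisfies
\begin{equation}\label{eq:hyperbolic}
 B(x,f)=1,\qquad Q(f)=0 .
\end{equation}

\begin{remark}\label{rmk:determinant}
By \eqref{eq:hyperbolic}, the form $Q$ is locally the orthogonal sum of a hyperbolic plane and $\II$. The planar points are therefore the points of $X$ where the matrix $(a_{ij})$ has rank at most $2$. The discriminant of $\II$ agrees with $\det(a_{ij})^q$ up to a unit.
\end{remark}

On any surface, the direction of a line is isotropic for $\II$ along the line. On a Frobenius quadric it extends to a direction field which is isotropic to order $q$.

\begin{lemma}\label{lemma:isotropic}
Let $l\subset X$ be a line through $z$, with local equation $y\in\OO$. Near $z$ there is a nowhere vanishing section $v$ of $T_X(-1)$ which is tangent to $l$ along $l$ and satisfies $\II(v)\in(y^q)$.
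\end{lemma}
\proof Choose coordinates in which $l$ is given by $x_2=x_3=0$. Restricting $F$ to the points $(1,t,0,0)$, we obtain
\[
 a_{00}^q+2a_{01}^q\,t+a_{11}^q\,t^2=0 .
\]
Since $1,t,t^2$ are linearly independent over $k(t^q)$, the forms $a_{00},a_{01},a_{11}$ vanish on $l$. Hence the submodule $\Lambda\subset\OO^4$ spanned by the first two basis vectors satisfies
\begin{equation}\label{eq:lambda}
 B(\Lambda,\Lambda)\subset(y^q).
\end{equation}
Modulo $y$, the vector $x$ lies in $\Lambda$. By \eqref{eq:hyperbolic}, the map $B(\,\cdot\,,f):\Lambda\to\OO$ is then surjective. Let $u$ be a generator of its kernel, and put
\[
 v=u-B(u,x)f .
\]
Then $B(v,x)=0$, so $v$ defines a section of $T_X(-1)$. Moreover $Q(v)=Q(u)\in(y^q)$, because $B(u,f)=Q(f)=0$.

Finally, \eqref{eq:lambda} implies $B(u,x)\in(y)$, so $v\equiv u$ modulo $y$. Along $l$ the vectors $u$ and $x$ form a basis of $\Lambda$, since $B(u,f)=0$ and $B(x,f)=1$. Thus $v$ does not vanish at $z$ and is tangent to $l$ along $l$.
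\endproof

As $T_l$ is isotropic, the bilinear form of $\II$ induces a pairing between $T_l$ and $N_{l/X}=\OO_l(2-d)$. This is a section
\[
 w_l\in H^0\bigl(l,\,T_l^\vee\otimes N_{l/X}^\vee\otimes\OO(d)\bigr)=H^0\bigl(l,\OO(2d-4)\bigr).
\]

\begin{lemma}\label{lemma:wronskian}
The section $w_l$ is not zero.
\end{lemma}
\proof In the coordinates above, write $F\equiv x_2\alpha+x_3\beta$ modulo $(x_2,x_3)^2$. Here $\alpha$ and $\beta$ are forms of degree $d-1$ in $x_0,x_1$, which are coprime because $X$ is smooth. The vector $(0,0,\beta,-\alpha)$ spans the normal direction to $l$ in $X$. Hence $w_l$ is, up to a nonzero constant, the Wronskian $\alpha'\beta-\alpha\beta'$ with respect to $t=x_1/x_0$. The rational function $\alpha/\beta$ has degree $d-1\equiv1\pmod p$, so it is separable and the Wronskian is not zero.
\endproof

Assume from now on that $X$ has irreducible second fundamental form. Let $S$ be the normalization of $Y$ and let $\rho:S\to X$ be the projection. By Lemma~\ref{lemma:wronskian}, the form $\II$ is nondegenerate at the generic point of any line $l\subset X$, so $Y\to X$ is \'etale over that point. There is therefore exactly one curve $C_l\subset S$ over $\hat l$. It is finite and birational over $l$, hence isomorphic to $l$.

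\begin{proposition}\label{prop:selfintersection}
For every line $l\subset X$,
\[
 d-2\leq -C_l^2\leq(d-2)\Bigl(1+\frac2q\Bigr).
\]
\end{proposition}
\proof Put $C=C_l$ and write $\rho^*l=C+C'$, where $C'$ is effective and does not contain $C$. By the projection formula, $C\cdot\rho^*l=l^2=2-d$. Thus
\[
 -C^2=d-2+C\cdot C',
\]
and it suffices to prove that $C\cdot C'\leq(2d-4)/q$.

Let $s\in C$ and $z=\rho(s)$. Take $y$ and $v$ as in Lemma~\ref{lemma:isotropic}, and complete $v$ to a local frame $v,n$ of $T_X(-1)$. Parametrize the tangent directions near $(z,l)$ by $v+\theta n$. In this chart of $M$, the curve $\hat l$ is given by $y=\theta=0$, and $Y$ has an equation
\[
 a+2b\theta+c\theta^2=0,\qquad a,b,c\in\OO,\quad a\in(y^q).
\]
Here $b|_l$ is a local expression for $w_l$. The function $g=2b+c\theta$ is regular on $S$ near $s$ and satisfies
\[
 \theta g=-a,\qquad g|_C=2b|_l\neq0 .
\]

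Let $\Gamma$ be a component of $C'$ through $s$. Since $S\to Y$ is finite, the image of $\Gamma$ in $Y$ is a curve. It lies in $\{y=0\}$ and differs from $\hat l$, so $\theta$ does not vanish identically on it. This applies in particular when the curve is the fiber over a planar point. Consequently
\[
 \ord_\Gamma g=\ord_\Gamma a\geq q\,\ord_\Gamma y .
\]
As $\ord_\Gamma y$ is the multiplicity of $\Gamma$ in $C'$, the divisor $\divisor(g)-qC'$ is effective near $s$. It does not contain $C$. Hence
\[
 q\,(C\cdot C')_s\leq\ord_s(g|_C)=\ord_zw_l .
\]
Summing over all $s\in C$ gives $q\,(C\cdot C')\leq2d-4$.
\endproof

\begin{proposition}\label{prop:frobenius}
A smooth Frobenius quadric of level $q$ with irreducible second fundamental form contains at most $(1+2/q)(d-2)\Delta$ lines.
\end{proposition}
\proof By Lemma~\ref{lemma:lifts}, the curves $C_l$ are pairwise disjoint and satisfy $h\cdot C_l=1$ and $\sigma\cdot C_l=0$. We apply Lemma~\ref{lemma:hodge} to them. The right-hand side of the inequality is $\Delta$, and by Proposition~\ref{prop:selfintersection} each term on the left is at least $1/\bigl((1+2/q)(d-2)\bigr)$.
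\endproof

\section{Proof of the main theorems}\label{sec:proof}

Note first that, by \eqref{eq:delta},
\begin{equation}\label{eq:final}
 (d-2)\Delta=\frac{d\,(7d^2-24d+24)}{d+2}<7d^2 .
\end{equation}

\proof[Proof of Theorem~\ref{thm:frobenius}] The equivalence is Proposition~\ref{prop:classification}. The bound follows from Proposition~\ref{prop:frobenius} and \eqref{eq:final}.
\endproof

\proof[Proof of Theorem~\ref{thm:main}] The first bound follows from Proposition~\ref{prop:general} and \eqref{eq:final}.

Let $p\neq2,3$. If the flecnodal form is not zero, then Lemma~\ref{lemma:clebsch} applies. Otherwise $X$ is a Frobenius quadric of level $q\geq5$ by Proposition~\ref{prop:classification}, and Theorem~\ref{thm:frobenius} gives
\[
 N(X)\leq\frac{7d\,(7d^2-24d+24)}{5(d+2)} .
\]
This is less than $d(11d-24)$, because
\[
 5(d+2)(11d-24)-7(7d^2-24d+24)=6d^2+158d-408
\]
is positive for $d\geq3$.
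\endproof

\begin{remark}
If $d=q+2$, the bound of Theorem~\ref{thm:frobenius} reads
\[
 N(X)\leq\frac{d^2(7d^2-24d+24)}{d^2-4}=d(7d-12)-\frac{4d(d-3)(3d-4)}{d^2-4},
\]
which justifies the comparison made in the introduction.
\end{remark}

\section{Examples}\label{sec:examples}

The first two examples show that Theorem~\ref{thm:frobenius} has the right order of magnitude and that it applies to some surface in every degree $d>2$ with $d\equiv2\pmod q$. In both, $q$ is a power of $p\geq5$ and $d=qe+2$ with $e\geq1$.

\begin{example}\label{ex:fermat}
The Fermat surface of degree $d$ is the Frobenius quadric whose matrix is diagonal with entries $x_i^e$. By Remark~\ref{rmk:determinant}, its planar points are its finitely many points with two vanishing coordinates. The discriminant of $\II$ has order $d-2$ along the smooth curve $x_0=0$. If $d$ is odd, the second fundamental form is therefore irreducible, while the flecnodal form is zero. The surface contains the usual $3d^2$ lines.
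\end{example}

\begin{example}
Let $a_1,a_2,a_3$ be general forms of degree $e$, let $a_0$ be a product of $e$ general linear forms, and put $F=\sum a_i^qx_i^2$. The four forms $a_ix_i$ have no common zero, so $X$ is smooth.

The planar points are the points of $X$ where two of the $a_i$ vanish. Suppose there were a curve of them, say with $a_0=a_1=0$. It would contain a point with $a_2x_2=0$, and $F=0$ would force $a_3x_3=0$ there, which is impossible. The same argument applies to any pair of indices.

The surface $\sum_{i\geq1}a_i^qx_i^2=0$ has finitely many singular points, so its general plane section is reduced. Each linear factor of $a_0$ thus cuts a reduced curve on $X$, along which the discriminant of $\II$ has the odd order $q$. By Lemma~\ref{lemma:criterion}, the second fundamental form is irreducible.
\end{example}

The last two examples concern the hypothesis of Theorem~\ref{thm:main}. Here $q\geq3$ is a power of an arbitrary prime $p$, and $d=q+1$.

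\begin{example}\label{ex:hermitian}
The Hermitian surface $\sum x_i^{q+1}=0$ has $\II=0$. It contains $(q+1)(q^3+1)$ lines, the largest number possible in its degree \cite{prs}.
\end{example}

\begin{example}\label{ex:cubic}
The following surface is modeled on the quartics in characteristic $3$ on which a line induces a quasi-elliptic fibration (see Rams--Sch\"utt \cite{char3}). Let
\[
 F=x_0x_2^q+x_1x_3^q+x_2\,\varphi+x_3\,\psi,\qquad \varphi=x_1^q,\quad \psi=x_0^{q-1}(x_0+x_1).
\]
The derivatives with respect to $x_2$ and $x_3$ are $\varphi$ and $\psi$, which vanish together only for $x_0=x_1=0$. There the other two derivatives are $x_2^q$ and $x_3^q$. Hence $X$ is smooth.

On the plane $x_1=tx_0$ we have
\[
 F=x_0\Bigl((x_2+t^{1/q}x_3)^q+x_0^{q-1}\bigl(t^qx_2+(1+t)x_3\bigr)\Bigr).
\]
The polynomial $t^{q^2+1}-t^q-1$ has $q^2+1$ distinct nonzero roots. For each of them the second factor equals $s^q+t^qx_0^{q-1}s$, where $s=x_2+t^{1/q}x_3$. It therefore defines $q$ distinct lines, all different from $x_0=x_1=0$. It follows that
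\[
 N(X)>q^3=(d-1)^3 .
\]

The vector $u=(0,0,\psi,-\varphi)$ is tangent to $X$ and isotropic for $\II$, so the second fundamental form is reducible. Nevertheless, it is nondegenerate at a general point. Indeed, the polar form of $\II$ pairs $u$ with a tangent vector $v$ to give $(\psi\,d\varphi-\varphi\,d\psi)(v)$. This is not identically zero, because $\varphi/\psi$ is not a $p$-th power and $d(x_1/x_0)\neq0$ on $X$. The Gauss map of $X$ is thus separable, although the number of lines grows at least cubically with the degree.
\end{example}

\end{document}
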